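\documentclass[12pt]{amsart}

\calclayout

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathfrak R}
\newcommand{\dO}{d_{\partial\Omega}}

\title[3D Ginzburg-Landau estimates by averaging over circles]{A short proof of the 3D $\ve$-level estimates for the Ginzburg-Landau functional by averaging over circles}
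\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rom\'an's theorem on the polyhedral approximation of vortex lines and the associated $\ve$-level lower bound for the three-dimensional Ginzburg-Landau functional. No ball construction is used. The sharp lower bound follows from Plancherel's theorem and the inequality $|k|\leq k^2$, applied to the winding numbers of the order parameter along all small circles. The interior and the boundary of the domain are treated together, and the resulting estimates need no a priori bound on the energy.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem and earlier work}
This paper is concerned with the Ginzburg-Landau free energy of a superconductor,
$$
F_\ve(u,A)=\frac12\int_\Omega |\nabla_A u|^2+\frac{1}{2\ve^2}(1-|u|^2)^2+|\curl A|^2 .
$$
In this expression
\begin{itemize}
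\item $\Omega\subset\R^3$ is the sample, a bounded and simply connected Lipschitz domain;
\item $u:\Omega\to\C$ is the \emph{order parameter};
\item $A:\Omega\to\R^3$ is the magnetic potential, and $\nabla_A=\nabla-iA$;
\item $\ve>0$ is a small material parameter.
\end{itemize}
The \emph{vortices} of a configuration $(u,A)$ are the curves on which $u$ vanishes and around which its phase winds. They are detected by the \emph{vorticity}
$$
\mu(u,A)=\curl j(u,A)+\curl A,\qquad j(u,A)=(iu,\nabla_Au),
$$
where $(a,b)=\mathrm{Re}(\overline ab)$. A vortex of degree one should cost about $\pi|\log\ve|$ per unit length. To make this precise one has to approximate $\mu(u,A)$ by curves whose length is controlled by the energy, with the right constant.

\medskip
In 2D the corresponding task is achieved by the ball construction of Jerrard \cite{Jer} and Sandier \cite{San0}, together with the Jacobian estimate of Jerrard and Soner \cite{JerSon}; see \cite{SanSer}. In 3D, Rivi\`ere \cite{Riv} and Sandier \cite{San} related the energy of minimizers to the \emph{minimal connections} of Brezis, Coron, and Lieb \cite{BreCorLie}. For general configurations, results in the limit $\ve\to0$ were obtained in \cite{JerSon,AlbBalOrl,JerMonSte,BalJerOrlSon}.

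Rom\'an \cite{Rom} proved a version that holds at fixed $\ve$ and up to the boundary. It has since served in the study of the first critical field \cite{Rom2} and, recently, of pinned superconductors \cite{Rom3}. His proof, the only one we know of, runs a ball construction on the level surfaces of a smoothed potential of a minimal connection. The curvature of these surfaces has to be bounded quantitatively, which takes up the appendices of \cite{Rom}, and the region near $\partial\Omega$ needs its own argument. Our purpose is to give a proof in which none of these steps occurs.

\subsection{\texorpdfstring{$\ve$}{Epsilon}-level estimates}
The following is \cite[Theorem 1.1]{Rom}. The notation is explained in Section \ref{Sec:Prelim}.

\begin{theorem}\label{Theorem1}
Let $\partial\Omega$ be of class $C^2$, let $m,n,M>0$, and set $q=\frac32(m+n)$. There are $C,\ve_0>0$, depending only on $m,n,M$, and $\partial\Omega$, with the following property. If $\ve<\ve_0$ and $(u_\ve,A_\ve)\in H^1(\Omega,\C)\times H^1(\Omega,\R^3)$ satisfies $F_\ve(u_\ve,A_\ve)\leq M|\log\ve|^m$, then there are a polyhedral $1$-current $\nu_\ve$ and a set $S_{\nu_\ve}$ such that
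\begin{enumerate}[leftmargin=*,font=\normalfont]
\item $\nu_\ve/\pi$ has integer multiplicity,
\item $\partial\nu_\ve=0$ relative to $\Omega$,
\item $\supp\nu_\ve\subset S_{\nu_\ve}\subset\overline\Omega$ and $|S_{\nu_\ve}|\leq C|\log\ve|^{-q}$,
\item
\begin{multline*}
\int_{S_{\nu_\ve}}|\nabla_{A_\ve}u_\ve|^2+\frac1{2\ve^2}(1-|u_\ve|^2)^2+|\curl A_\ve|^2\\
\geq|\nu_\ve|(\Omega)\left(\log\frac1\ve-C\log\log\frac1\ve\right)-\frac C{|\log\ve|^n},
\end{multline*}
\item for every $\gamma\in(0,1]$, with $C_\gamma$ depending only on $\gamma$ and $\partial\Omega$,
$$
\|\mu(u_\ve,A_\ve)-\nu_\ve\|_{C_T^{0,\gamma}(\Omega)^*}\leq C_\gamma\frac{F_\ve(u_\ve,A_\ve)+1}{|\log\ve|^{q\gamma}}.
$$
\end{enumerate}
\end{theorem}

We obtain it by taking $\de=|\log\ve|^{-q-1}$ in the next result, where the scale $\de$ of the approximation is a free parameter and the energy is arbitrary.

\begin{theorem}\label{Theorem2}
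Let $\partial\Omega$ be of class $C^2$. There are $C>0$ and $\de_0\in(0,1/2]$, depending only on $\Omega$, with the following property. Let $0<\ve^{1/4}<\de\leq\de_0$, let $(u,A)\in H^1(\Omega,\C)\times H^1(\Omega,\R^3)$, and set $K=F_\ve(u,A)+1$. Then there are a polyhedral $1$-current $\nu$ and a compact set $S$ such that $\nu/2\pi$ has integer multiplicity, $\partial\nu=0$ relative to $\Omega$, and
\begin{gather}
\supp\nu\subset S\subset\overline\Omega,\qquad |S|\leq CK\de^2,\label{Support}\\
\int_S|\nabla_Au|^2\geq|\nu|(\Omega)\log\frac{\de^4}\ve-CK\de\log\frac1\ve,\label{LowerBound}\\
\|\mu(u,A)-\nu\|_{C_T^{0,\gamma}(\Omega)^*}\leq CK\de^\gamma\quad\text{for all }\gamma\in(0,1].\label{EstimateJ}
\end{gather}
If $\partial\Omega$ is merely Lipschitz, the same holds with $C_0^{0,\gamma}(\Omega)^*$ in place of $C_T^{0,\gamma}(\Omega)^*$.
\end{theorem}

\begin{remark}
For Lipschitz domains, the lower bound of \cite[Theorem 1.2]{Rom} leaves out the part of the current that lies close to $\partial\Omega$. In \eqref{LowerBound} the whole mass is counted, with constants that depend on $\Omega$.
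\end{remark}

\subsection{About the proof}
There are three steps.

First, a well-chosen level curve $\Gamma=u^{-1}(y)$ has length at most $CK$, and $2\pi\Gamma$ is very close to $\mu(u,A)$. Selecting $y$ by averaging is a classical device, which goes back to the projection method of Hardt, Kinderlehrer, and Lin \cite{HarKinLin} and the co-area argument of Almgren, Browder, and Lieb \cite{AlmBroLie}; see also \cite{AlbBalOrl}.

The length of $\Gamma$ does not obey the sharp lower bound, since $\Gamma$ may oscillate on small scales. The second step, which is the main point, shows that the mass of a \emph{mollification} of $\Gamma$ does. By Plancherel's theorem, the $L^2$ norm of a vector field controls the mean square of its circulations along all circles. For the gradient of the phase, each circulation is $2\pi$ times an integer $k$, and $k^2\geq|k|$. By Stokes' theorem, the integral of $|k|$ over the circles of a given radius $r$ controls the mass of the mollified curve. Integration in $dr/r$ then produces the logarithm. The constant comes out sharp because a circle links a straight line at most once, so that $k^2=|k|$ for a straight vortex.

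Decomposing a quadratic energy into integrals over balls of all radii is an idea of Fefferman and de la Llave \cite{FefLla}. Mean squares of linking numbers were studied by Banchoff and Pohl \cite{BanPoh} for lines, and by O'Hara and Solanes \cite{OHaSol} for circles. A scale-by-scale decomposition is also behind the lower bound of Conti, Garroni, and M\"uller \cite{ConGarMul} for a dislocation model. We are not aware of an earlier use of such averages in place of the ball construction.

In the third step we replace $\Gamma$, in each cube of a grid, by a minimal connection through $\partial\Omega$. The grid, the minimal connections, and their potentials $\zeta$ are taken from \cite{Rom}, which builds on \cite{BreCorLie,San,AlbBalOrl}. However, we use $\zeta$ only as a test function, to compare the length of the connection with the mass of the mollified curve. Its level sets play no role, and the boundary is handled by truncating $\zeta$.

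Besides textbook analysis, the only result we use without proof is the Poincar\'e inequality \eqref{Poincare} for the curl.

\subsection*{Outline of the paper}
Section \ref{Sec:Prelim} fixes the notation and the gauge. The three steps above are carried out in Sections \ref{Sec:Curve}, \ref{Sec:Circles}, and \ref{Sec:Construction}, respectively. In Section \ref{Sec:Main} we combine them and prove the two theorems.

\section{Preliminaries}\label{Sec:Prelim}
From now on $\ve<1$, and $C$ denotes a constant that depends at most on $\Omega$, unless stated otherwise.

We identify $1$-forms with vector fields, and $1$-currents of finite mass in $\Omega$ with $\R^3$-valued measures on $\Omega$, extended by zero to $\R^3$. Thus $T(\phi)=\int\phi\cdot dT$, the mass of $T$ is its total variation $|T|(\Omega)$, and $\partial T=0$ \emph{relative to} $\Omega$ means that $T(\nabla h)=0$ for all $h\in C_c^\infty(\Omega)$. An oriented curve $\Gamma$ with unit tangent $\tau$ is identified with the measure $\tau\,d\HH^1$ on $\Gamma$. A current is \emph{polyhedral} if it is a finite linear combination of oriented segments.

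The space $C_T^{0,\gamma}(\Omega)$ consists of the $\gamma$-H\"older vector fields on $\overline\Omega$ whose tangential part vanishes on $\partial\Omega$, and $C_0^{0,\gamma}(\Omega)$ of those that vanish on $\partial\Omega$. The norm is the sum of the sup norm and the H\"older seminorm, and a star denotes the dual space.

We set $d(x)=\dist(x,\R^3\setminus\Omega)$ and, for an open set $V$,
$$
V_t=\{x\ |\ \dist(x,\R^3\setminus V)>t\}.
$$
We fix an even function $\rho\in C_c^\infty(B(0,1),\R_+)$ of integral one, and let $\rho_\la=\la^{-3}\rho(\cdot/\la)$.

\begin{definition}
A \emph{tangle} is a finite union of disjoint smooth oriented curves in $\Omega$ of finite length, each of which is either closed or an arc with both endpoints on $\partial\Omega$.
\end{definition}
In particular, a tangle has zero boundary relative to $\Omega$.

\subsection{Choice of gauge}
A direct computation gives
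\begin{equation}\label{muFormula}
\mu(u,A)=2\,\mathrm{Re}(\nabla_Au)\times\mathrm{Im}(\nabla_Au)+(1-|u|^2)\curl A,
\end{equation}
and hence
\begin{equation}\label{muMass}
\|\mu(u,A)\|_{L^1(\Omega)}\leq2F_\ve(u,A).
\end{equation}
Since $\Omega$ is bounded, Lipschitz, and simply connected, every $X\in L^2(\Omega,\R^3)$ that is divergence-free, tangent to $\partial\Omega$, and has its curl in $L^2$ satisfies
\begin{equation}\label{Poincare}
\|X\|_{L^2(\Omega)}\leq C\|\curl X\|_{L^2(\Omega)};
\end{equation}
see \cite[Corollary 3.16]{AmrBerDauGir}.

\begin{lemma}\label{Lemma:Gauge}
Let $(u,A)\in H^1(\Omega,\C)\times H^1(\Omega,\R^3)$ and $\de>0$. There is a configuration $(u',A')$, smooth on $\R^3$, such that $F_\ve(u',A')\leq F_\ve(u,A)+1$,
$$
\int_\Omega\big||\nabla_{A'}u'|^2-|\nabla_Au|^2\big|+|\mu(u',A')-\mu(u,A)|\leq\de,
$$
and
\begin{equation}\label{Gauge}
\|A'\|_{L^2(\Omega)}^2\leq C(F_\ve(u',A')+1).
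\end{equation}
\end{lemma}
\begin{proof}
Because $H^1(\Omega)\subset L^4(\Omega)$, the quantities $\nabla_Au$, $1-|u|^2$, and $\curl A$ depend continuously in $L^2$ on $(u,A)\in H^1\times H^1$. By \eqref{muFormula} and density, some smooth configuration $(\tilde u,\tilde A)$ satisfies the first two inequalities. These are unaffected by the gauge change $(u',A')=(\tilde ue^{-i\theta},\tilde A-\nabla\theta)$, with $\theta$ smooth. If $\theta_0\in H^1(\Omega)$ minimizes $\|\tilde A-\nabla\theta_0\|_{L^2(\Omega)}$, then \eqref{Poincare} applies to $X=\tilde A-\nabla\theta_0$. Any $\theta\in C^\infty(\R^3)$ with $\|\nabla\theta-\nabla\theta_0\|_{L^2(\Omega)}\leq1$ therefore gives \eqref{Gauge}.
\end{proof}

\section{Choice of a level curve}\label{Sec:Curve}
\begin{proposition}\label{Prop:Curve}
Let $(u,A)$ be smooth on $\R^3$ and satisfy \eqref{Gauge}. Set $K=F_\ve(u,A)+1$, $j=j(u,A)$, and $f=j/|u|$, with $f=0$ where $u=0$, so that $|f|\leq|\nabla_Au|$. There are a tangle $\Gamma$ and a vector field $J\in L^1(\Omega,\R^3)$, smooth in $\Omega\setminus\Gamma$, such that
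\begin{enumerate}[leftmargin=*,font=\normalfont]
\item $\curl J=2\pi\Gamma$ in the sense of distributions in $\Omega$, and the circulation of $J$ along any circle contained in $\Omega\setminus\Gamma$ belongs to $2\pi\Z$,
\item $|\Gamma|(\Omega)\leq CK$,
\item $\|J-A-f\|_{L^1(\Omega)}+\|J-A-j\|_{L^1(\Omega)}\leq C\ve K$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf Step 1. The curve.}
Let $Z=\{x\in\Omega\ |\ |u(x)|<1/2\}$. The potential term of the energy gives $|Z|\leq C\ve^2K$. On $Z$ we have $|\nabla u|\leq|\nabla_Au|+|A|$, so \eqref{Gauge} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{OnZ}
\int_Z|\nabla u|^2\leq CK,\qquad\int_Z|\nabla u|+|\nabla_Au|+|A|\leq C\ve K.
\end{equation}
By the co-area formula and by Fubini's theorem, respectively,
\begin{gather*}
\int_{|y|<1/8}\HH^1(u^{-1}(y)\cap\Omega)\,dy\leq\int_Z|\nabla u|^2,\\
\int_{|y|<1/8}\int_Z\frac{|\nabla u|}{|u-y|}\,dx\,dy\leq C\int_Z|\nabla u|.
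\end{gather*}
Almost every $y\in\C$ is a regular value of $u$, by Sard's theorem, and has finitely many preimages on $\partial\Omega$, by the area formula. We can therefore fix such a $y$, with $|y|<1/8$, for which $\Gamma=u^{-1}(y)\cap\Omega$ satisfies
\begin{equation}\label{GoodY}
\HH^1(\Gamma)\leq CK,\qquad\int_Z\frac{|\nabla u|}{|u-y|}\leq C\ve K.
\end{equation}
Oriented by $\nabla\mathrm{Re}\,u\times\nabla\mathrm{Im}\,u$, the set $\Gamma$ is a tangle, and (2) holds.

\medskip\noindent
{\bf Step 2. The vector field.}
Fix a smooth function $\chi:\C\to[0,1]$ with $\chi(z)=1$ for $|z|\leq1/4$ and $\chi(z)=0$ for $|z|\geq1/2$. Define
$$
v=u-y\chi(u),\qquad J=\frac{(iv,\nabla v)}{|v|^2}.
$$
Where $|u|\leq1/4$ we have $v=u-y$, and elsewhere $|v|\geq|u|/2\geq|u-y|/3$. Hence $v$ vanishes in $\Omega$ exactly on $\Gamma$, and $|J|\leq C|\nabla u|/|u-y|$. In particular $J\in L^1(\Omega)$ and $\int_Z|J|\leq C\ve K$.

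Away from $\Gamma$, the field $J$ is locally the gradient of the phase of $v$. So it is curl-free there, and its circulations are $2\pi$ times winding numbers. Near a point of $\Gamma$, we can complete $(\mathrm{Re}\,v,\mathrm{Im}\,v)$ to positively oriented coordinates $(x_1,x_2,x_3)$. In them $J$ is the $1$-form $(x_1dx_2-x_2dx_1)/(x_1^2+x_2^2)$, whose differential is $2\pi$ times the current carried by the $x_3$-axis. This proves (1).

On $Z$ we have $|J-A-f|\leq|J|+|A|+|\nabla_Au|$, whose integral is at most $C\ve K$. On $\Omega\setminus Z$ we have $v=u$, so $J-A=f/|u|$ and $|J-A-f|\leq2\big|1-|u|\big||\nabla_Au|$. Finally, $|f-j|\leq\big|1-|u|\big||\nabla_Au|$ everywhere. Since
$$
\int_\Omega\big|1-|u|\big||\nabla_Au|\leq\|1-|u|^2\|_{L^2(\Omega)}\|\nabla_Au\|_{L^2(\Omega)}\leq C\ve K,
$$
we obtain (3).
\end{proof}

\section{Lower bound by averaging over circles}\label{Sec:Circles}
Let $D(x,r,\omega)$ be the flat disc with center $x$, radius $r$, and unit normal $\omega\in S^2$, oriented by $\omega$. For a vector field $X$ we define the normalized circulation
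$$
I_{r,\omega}X(x)=\frac1{\pi r^2}\int_{\partial D(x,r,\omega)}X\cdot\tau\,d\HH^1.
$$
The operator $I_{r,\omega}$ is the convolution with a vector measure of mass $2/r$ supported in $\overline B(0,r)$. So $I_{r,\omega}X$ is defined almost everywhere when $X$ is locally integrable. If $X$ is smooth near the disc, Stokes' theorem gives
\begin{equation}\label{Stokes}
I_{r,\omega}X(x)=\frac1{\pi r^2}\int_{D(x,r,\omega)}\omega\cdot\curl X\,d\HH^2.
\end{equation}
We write $d\omega$ for the uniform probability measure on $S^2$, and recall that
\begin{equation}\label{Half}
\int_{S^2}|\omega\cdot z|\,d\omega=\frac{|z|}2\quad\text{for all }z\in\R^3.
\end{equation}

\begin{lemma}\label{Lemma:Plancherel}
For every $X\in L^2(\R^3,\R^3)$,
$$
\int_0^\infty\int_{S^2}\|I_{r,\omega}X\|_{L^2(\R^3)}^2\,d\omega\,r\,dr\leq\|X\|_{L^2(\R^3)}^2.
$$
\end{lemma}
\begin{proof}
Define the real function $b$ by $b(|\eta|)=\frac1\pi\int_{|z|<1}e^{-i\eta\cdot z}dz$, for $\eta\in\R^2$. Plancherel's theorem in the plane gives $\int_{\R^2}b(|\eta|)^2d\eta=4\pi$, that is, $\int_0^\infty b(t)^2\,t\,dt=2$. By \eqref{Stokes}, and by density of smooth fields,
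$$
\widehat{I_{r,\omega}X}(\xi)=i\,b(r|\omega\times\xi|)\,(\omega\times\xi)\cdot\widehat X(\xi).
$$
Consequently, whenever $\omega\times\xi\neq0$,
$$
\int_0^\infty\big|\widehat{I_{r,\omega}X}(\xi)\big|^2\,r\,dr=2\,|e\cdot\widehat X(\xi)|^2,\qquad e=\frac{\omega\times\xi}{|\omega\times\xi|}.
$$
For fixed $\xi\neq0$ and uniformly distributed $\omega$, the vector $e$ is uniformly distributed on the unit circle of the plane $\xi^\perp$. The mean of the right-hand side is thus at most $|\widehat X(\xi)|^2$. It remains to integrate in $\xi$ and apply Plancherel's theorem in $\R^3$.
\end{proof}

\begin{proposition}\label{Prop:Circles}
In the setting of Proposition \ref{Prop:Curve}, let $T=2\pi\Gamma$. For every open set $V\subset\Omega$ and all $0<r_0<r_1\leq\la$,
$$
\left(\int_{V_{2\la}}|\rho_\la*T|-2\int_V|\curl A|\right)\log\frac{r_1}{r_0}\leq\int_V|\nabla_Au|^2+CK\left(\frac\ve{r_0}+\frac{r_1}\la\right).
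$$
\end{proposition}
\begin{proof}
We write $J=f+A+g$, so that $\|g\|_{L^1(\Omega)}\leq C\ve K$, and we extend $J$, $f$, and $g$ by zero outside $\Omega$. Fix $r\in(0,\la]$ and $\omega\in S^2$, and abbreviate $I=I_{r,\omega}$.

\medskip\noindent
{\bf Step 1. Integrality.}
For all $k\in\Z$ and $a\in\R$,
\begin{equation}\label{Integer}
|k|\leq a^2+2|k-a|.
\end{equation}
Indeed, this is clear if $k=0$, and otherwise $a^2+2|k-a|\geq2|a|-1+2|k-a|\geq2|k|-1\geq|k|$.

The centers $x$ for which $\partial D(x,r,\omega)$ meets $\Gamma$ form a null set, namely a smooth image of $\Gamma\times S^1$. So $k=\frac{r^2}2IJ(x)$ is an integer for almost every $x\in V_\la$. With $a=\frac{r^2}2If(x)$, inequality \eqref{Integer} becomes
$$
|IJ|\leq\frac{r^2}2|If|^2+2|IA|+2|Ig|\quad\text{a.e. in }V_\la.
$$
The discs centered in $V_\la$ lie in $V$. Integrating, and using \eqref{Stokes} for $A$, we find
\begin{equation}\label{Upper}
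\int_{V_\la}|IJ|\leq\frac{r^2}2\|I(\mathbf 1_Vf)\|_{L^2(\R^3)}^2+2\int_V|\omega\cdot\curl A|+\frac4r\|g\|_{L^1(\Omega)}.
\end{equation}

\medskip\noindent
{\bf Step 2. Comparison with the mollified curve.}
Let $T_\la=\rho_\la*T$. Convolutions commute, and $\curl(\rho_\la*J)=T_\la$ in $V_\la$. Hence \eqref{Stokes} shows that, for $x\in V_{2\la}$, the number $(\rho_\la*IJ)(x)$ is the mean of $\omega\cdot T_\la$ over $D(x,r,\omega)$. On the other hand, for $|z|\leq r$,
$$
\|T_\la(\cdot+z)-T_\la\|_{L^1(\R^3)}\leq r\|\nabla\rho_\la\|_{L^1(\R^3)}|T|(\Omega)\leq CK\frac r\la.
$$
It follows that
\begin{equation}\label{Lower}
\int_{V_{2\la}}|\omega\cdot T_\la|\leq\int_{V_{2\la}}|\rho_\la*IJ|+CK\frac r\la\leq\int_{V_\la}|IJ|+CK\frac r\la.
\end{equation}

\medskip\noindent
{\bf Step 3. Averaging.}
We insert \eqref{Upper} in \eqref{Lower}, average over $\omega$ using \eqref{Half}, and multiply by $2$. This gives
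$$
\int_{V_{2\la}}|T_\la|-2\int_V|\curl A|\leq r^2\int_{S^2}\|I_{r,\omega}(\mathbf 1_Vf)\|_{L^2(\R^3)}^2\,d\omega+CK\left(\frac\ve r+\frac r\la\right).
$$
Now integrate with respect to $dr/r$ over $(r_0,r_1)$. By Lemma \ref{Lemma:Plancherel}, the first term on the right contributes at most $\int_V|f|^2\leq\int_V|\nabla_Au|^2$.
\end{proof}

\section{Construction of the polyhedral approximation}\label{Sec:Construction}
This section is purely geometric. We show that a tangle can be replaced by a nearby polyhedral current, still of integer multiplicity, whose mass is essentially at most that of the mollified tangle.

\subsection{Minimal connections}
For $x,y\in\R^3$ let
$$
\dO(x,y)=\min\{|x-y|,\,d(x)+d(y)\}.
$$
Since $d$ is $1$-Lipschitz, $\dO$ satisfies the triangle inequality. Consider points $n_1,\dots,n_k$ and $p_1,\dots,p_k$ of $\overline\Omega$, not necessarily distinct, and relabel the $p_i$'s so that $\sum_i\dO(n_i,p_i)$ is as small as possible.

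If $|p_i-n_i|<d(n_i)+d(p_i)$, we join $n_i$ to $p_i$ by a segment, which lies in $B(n_i,d(n_i))\cup B(p_i,d(p_i))\subset\Omega$. Otherwise we take a shortest segment from $n_i$ to $\partial\Omega$ and a shortest segment from $\partial\Omega$ to $p_i$, either of which may be reduced to a point. In both cases the length used is $\dO(n_i,p_i)$. The sum of all these oriented segments is a \emph{minimal connection} of the given points.

The next lemma is the duality formula of \cite{BreCorLie}, a case of Kantorovich duality. For completeness we include a proof, which follows the classical argument of Rockafellar \cite{Roc}.

\begin{lemma}\label{Lemma:Duality}
There is a $1$-Lipschitz function $\zeta:\R^3\to\R$ such that $|\zeta|\leq d$ and $\zeta(p_i)-\zeta(n_i)\geq\dO(n_i,p_i)$ for every $i$.
\end{lemma}
\begin{proof}
Consider finite walks in $\R^3$ made of ordinary steps $x\to y$, of cost $\dO(x,y)$, and special steps $p_i\to n_i$, of cost $-\dO(n_i,p_i)$. We claim that closed walks have nonnegative cost. A closed walk that repeats a special step splits into two shorter closed walks. We may thus assume that its special steps have distinct indices $i_1,\dots,i_l$, in this order. With $i_{l+1}=i_1$, its cost is then at least
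$$
\sum_{s=1}^l\left(\dO(n_{i_s},p_{i_{s+1}})-\dO(n_{i_s},p_{i_s})\right),
$$
which is nonnegative by the choice of the labeling.

Fix $o\notin\Omega$, and let $\zeta(x)$ be the infimum of the costs of the walks from $o$ to $x$. Since $\dO(o,x)=d(x)$, we have $\zeta\leq d$, and the claim gives $\zeta\geq-d$. Appending one step to a walk shows that $\zeta(y)\leq\zeta(x)+|x-y|$ and $\zeta(n_i)\leq\zeta(p_i)-\dO(n_i,p_i)$.
\end{proof}

\subsection{The approximation}
A \emph{grid} of side $\de$ is the family of open cubes $Q=a+\de z+(0,\de)^3$, $z\in\Z^3$, for some $a\in\R^3$. We denote by $B_Q$ the open ball of radius $3\de$ concentric with $Q$, and by $\Gamma_Q$ the restriction of a tangle $\Gamma$ to $Q$.

\begin{proposition}\label{Prop:Polyhedral}
Let $\Gamma$ be a tangle of length $L$, and let $0<\la<\de$. There are a grid of side $\de$ with $\Gamma=\sum_Q\Gamma_Q$, polyhedral currents $P_Q$ of integer multiplicity, and an open set $V\subset\Omega$ such that
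\begin{enumerate}[leftmargin=*,font=\normalfont]
\item $\supp P_Q\subset B_Q\cap\overline\Omega$ and $|P_Q|(\Omega)\leq|\Gamma_Q|(\Omega)$,
\item $P_Q(\nabla h)=\Gamma_Q(\nabla h)$ for every $h\in C^1(B_Q)$ that vanishes on $B_Q\cap\partial\Omega$,
\item $|\overline V|\leq CL\de^2$,
\item $\displaystyle\sum_Q|P_Q|(\Omega)\leq\int_{V_{2\la}}|\rho_\la*\Gamma|+CL\frac\la\de$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\bf Step 1. Choice of grid.}
Let $\RR$ be the union of the faces of the cubes, and set
$$
N=\#(\Gamma\cap\RR),\qquad W=\{x\in\R^3\ |\ \dist(x,\RR)\leq2\la\}.
$$
Let $a$ be uniformly distributed in $[0,\de]^3$. The area formula, applied to each coordinate function on $\Gamma$, shows that the mean of $N$ is at most $3L/\de$. Any given point belongs to $W$ with probability at most $12\la/\de$, and $\rho_\la*|\Gamma|$ has integral $L$. So we can fix $a$ such that
\begin{equation}\label{Grid}
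N\leq CL/\de,\qquad\int_W\rho_\la*|\Gamma|\leq CL\la/\de.
\end{equation}
In particular $N$ is finite, and $\Gamma=\sum_Q\Gamma_Q$.

\medskip\noindent
{\bf Step 2. Definition of $P_Q$ and $V$.}
Each $\Gamma_Q$ consists of finitely many closed curves and arcs. Let $n_1,\dots,n_k$ be the initial points of the arcs and $p_1,\dots,p_k$ their final points. They lie in $\overline Q$, and each of them belongs to $\partial\Omega$ or to $\Gamma\cap\RR$. Let $N_Q$ be the number of those that are not on $\partial\Omega$, counted with multiplicity, so that $\sum_QN_Q=2N$.

We let $P_Q$ be a minimal connection of these points. Its segments have length at most $\sqrt3\de$ and touch $\overline Q$, so they lie in $B_Q$. The arcs of $\Gamma_Q$ provide one way of pairing the points, so $|P_Q|(\Omega)\leq|\Gamma_Q|(\Omega)$. This proves (1). Item (2) holds because both sides equal $\sum_i(h(p_i)-h(n_i))$.

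If $N_Q=0$ then $P_Q=0$. We let $V$ be the intersection of $\Omega$ with the union of the cubes for which $N_Q>0$. There are at most $2N$ such cubes, so (3) follows from \eqref{Grid}.

\medskip\noindent
{\bf Step 3. The mass of $P_Q$.}
Fix $Q$, take $\zeta$ from Lemma \ref{Lemma:Duality}, and define
$$
\tilde\zeta=\mathrm{sign}(\zeta)\,(|\zeta|-2\la)^+,\qquad h=\rho_\la*\tilde\zeta.
$$
The function $\tilde\zeta$ is $1$-Lipschitz and, since $|\zeta|\leq d$, it vanishes outside $\Omega_{2\la}$. Hence $h=\zeta=0$ on $\partial\Omega$, while $|h-\zeta|\leq3\la$ everywhere. Therefore
\begin{align*}
|P_Q|(\Omega)&\leq\sum_i(\zeta(p_i)-\zeta(n_i))\leq\Gamma_Q(\nabla h)+3\la N_Q\\
&=\int_{\R^3}(\rho_\la*\Gamma_Q)\cdot\nabla\tilde\zeta+3\la N_Q\leq\int_{\Omega_{2\la}}|\rho_\la*\Gamma_Q|+3\la N_Q.
\end{align*}

We sum this over the cubes with $N_Q>0$. On $W$ we use $\sum_Q|\rho_\la*\Gamma_Q|\leq\rho_\la*|\Gamma|$. If $x\in\Omega_{2\la}\setminus W$, then $\overline B(x,2\la)\subset\Omega\cap Q$ for a single cube $Q$. Only this cube can contribute at $x$. If it does, then $x\in V_{2\la}$, and its contribution is $|\rho_\la*\Gamma|(x)$. Thus
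$$
\sum_Q|P_Q|(\Omega)\leq\int_{V_{2\la}}|\rho_\la*\Gamma|+\int_W\rho_\la*|\Gamma|+6\la N,
$$
and (4) follows from \eqref{Grid}.
\end{proof}

\section{Proof of the main results}\label{Sec:Main}
\subsection{Proof of Theorem \ref{Theorem2}}
We may assume that $(u,A)$ is smooth on $\R^3$ and satisfies \eqref{Gauge}. Indeed, the approximation of Lemma \ref{Lemma:Gauge} at most doubles $K$, and it changes the left-hand sides of \eqref{LowerBound} and \eqref{EstimateJ} by at most $\de$, whatever $S$ and $\nu$ are.

Let $\Gamma$ and $J$ be given by Proposition \ref{Prop:Curve}, and let $T=2\pi\Gamma$. We apply Proposition \ref{Prop:Polyhedral} with $\la=\de^2$, and define
$$
\nu=2\pi\sum_QP_Q,\qquad S=\overline V\cup\supp\nu.
$$
The sum is finite, so $\nu/2\pi$ is polyhedral with integer multiplicity. For $h\in C_c^\infty(\Omega)$, item (2) of Proposition \ref{Prop:Polyhedral} gives $\nu(\nabla h)=T(\nabla h)=0$, so $\partial\nu=0$ relative to $\Omega$. Since $|\Gamma|(\Omega)\leq CK$, items (1) and (3) give \eqref{Support}.

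\begin{proof}[Proof of \eqref{LowerBound}]
By items (4) and (3) of Proposition \ref{Prop:Polyhedral},
$$
|\nu|(\Omega)\leq\int_{V_{2\la}}|\rho_\la*T|+CK\de,\qquad\int_V|\curl A|\leq|V|^{1/2}(2K)^{1/2}\leq CK\de.
$$
Proposition \ref{Prop:Circles}, with $r_0=\ve/\de$ and $r_1=\de^3$, then yields
$$
\big(|\nu|(\Omega)-CK\de\big)\log\frac{\de^4}\ve\leq\int_V|\nabla_Au|^2+CK\de.
$$
As $V\subset S$ and $\log\frac1\ve\geq\max\{1,\log\frac{\de^4}\ve\}$, this implies \eqref{LowerBound}.
\end{proof}

\begin{proof}[Proof of \eqref{EstimateJ}]
Assume first that $\partial\Omega$ is of class $C^2$. We choose $\de_0$ so that the signed distance $\bar d$ to $\partial\Omega$, which equals $d$ in $\Omega$, is of class $C^2$ on a neighborhood of $\{|\bar d|\leq6\de_0\}$. Write $\mu=\mu(u,A)$, and let $\phi\in C_T^{0,\gamma}(\Omega)$ have norm at most one.

\medskip\noindent
{\bf Step 1. From $\nu$ to $T$.}
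To each cube $Q$ such that $B_Q$ meets $\Omega$ we associate a function $h_Q\in C^2(B_Q)$. If $B_Q\subset\Omega$, we let $h_Q(x)=\phi(x_Q)\cdot x$, where $x_Q$ is the center of $Q$. Otherwise we pick $z\in B_Q\cap\partial\Omega$. Since $\phi(z)$ is normal to $\partial\Omega$, we have $\phi(z)=c\nabla\bar d(z)$ with $|c|\leq1$, and we let $h_Q=c\bar d$. In both cases $h_Q$ vanishes on $B_Q\cap\partial\Omega$, and
\begin{equation}\label{Local}
|\nabla h_Q|\leq1,\qquad|\phi-\nabla h_Q|\leq C\de^\gamma\quad\text{in }B_Q\cap\overline\Omega.
\end{equation}
By items (2) and (1) of Proposition \ref{Prop:Polyhedral},
\begin{equation}\label{TtoNu}
|(T-\nu)(\phi)|\leq2\pi\sum_Q|(\Gamma_Q-P_Q)(\phi-\nabla h_Q)|\leq C\de^\gamma|\Gamma|(\Omega)\leq CK\de^\gamma.
\end{equation}

\medskip\noindent
{\bf Step 2. From $T$ to $\mu$.}
Take a partition of unity $\chi_Q\in C_c^\infty(B_Q,[0,1])$ with $\sum_Q|\nabla\chi_Q|\leq C/\de$, and set $\psi=\sum_Q\chi_Q\nabla h_Q$ in $\Omega$. By \eqref{Local},
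$$
|\phi-\psi|\leq C\de^\gamma,\qquad|\curl\psi|=\Big|\sum_Q\nabla\chi_Q\times\nabla h_Q\Big|\leq C/\de.
$$
Moreover, $\psi$ is parallel to $\nabla d$ outside a compact subset of $\Omega$. Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $t>0$, the field $\psi_t=\eta(d/t)\psi$ belongs to $C_c^1(\Omega)$, and $\curl\psi_t=\eta(d/t)\curl\psi$. Since $\mu-T=\curl(j+A-J)$ in $\Omega$, item (3) of Proposition \ref{Prop:Curve} gives
$$
|(\mu-T)(\psi_t)|=\left|\int_\Omega(j+A-J)\cdot\curl\psi_t\right|\leq CK\frac\ve\de.
$$
By \eqref{muMass}, $\mu-T$ is a measure on $\Omega$ of mass at most $CK$. Letting $t\to0$, by dominated convergence, and then replacing $\psi$ with $\phi$, we obtain
$$
|(\mu-T)(\phi)|\leq CK\frac\ve\de+CK\de^\gamma\leq CK\de^\gamma.
$$
Together with \eqref{TtoNu}, this proves \eqref{EstimateJ}.

\medskip
The $C^2$ regularity of $\partial\Omega$ was not used before this proof. If $\partial\Omega$ is Lipschitz and $\phi\in C_0^{0,\gamma}(\Omega)$, we take $\de_0=1/2$, and $h_Q=0$ whenever $B_Q$ meets $\partial\Omega$. Then \eqref{Local} still holds, and $\psi$ has compact support in $\Omega$. Both steps apply, with $\psi$ in place of $\psi_t$.
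\end{proof}

\subsection{Proof of Theorem \ref{Theorem1}}
\begin{proof}
Here $C$ may also depend on $m$, $n$, and $M$. Let $\de=|\log\ve|^{-q-1}$, and choose $\ve_0<1/e$ so that $\ve^{1/4}<\de\leq\de_0$ for all $\ve<\ve_0$. Let $\nu_\ve$ and $S_{\nu_\ve}$ be the current and the set that Theorem \ref{Theorem2} associates to $(u_\ve,A_\ve)$. Items (1) and (2) are immediate. Since $K\leq(M+1)|\log\ve|^m$ and $q\geq m+n$, we have
$$
K\de^2\leq C|\log\ve|^{-q},\qquad K\de\log\frac1\ve\leq C|\log\ve|^{-n},
$$
and also
$$
\log\frac{\de^4}\ve=\log\frac1\ve-4(q+1)\log\log\frac1\ve.
$$
So (3) and (4) follow from \eqref{Support} and \eqref{LowerBound}. Finally, $\de^\gamma\leq|\log\ve|^{-q\gamma}$, and therefore (5) follows from \eqref{EstimateJ}, with a constant that depends only on $\Omega$.
\end{proof}

\end{document}
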